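# All Martin representations of a max-plus harmonic function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Walsh proved that every integrable max-plus harmonic function has a greatest representing measure on the minimal Martin space. Walsh proved that there is also a least one when the state space is countable, and suggested that countability might be unnecessary. We determine all representing measures, on an arbitrary state space, by an explicit two-sided inequality. A least measure exists on every subset of a CAT(0) space, but it can fail to exist on a connected graph with $\aleph_1$ vertices. Under a countable chain condition, its existence is equivalent to Martin's axiom. The proofs rest on a representation and uniqueness theorem for every supremum-preserving operator, linear or not, with no reference vector and no integrability hypothesis.

## 1. Introduction

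### 1.1 Previous results

Let $S$ be a set, $\mathbb R_{\max}=\mathbb R\cup\{-\infty\}$ and $A:S\times S\to\mathbb R_{\max}$. A function $u:S\to\mathbb R_{\max}$ is *harmonic* if
$$u(i)=\sup_j\,(A_{ij}+u(j))\qquad(i\in S).$$
A harmonic $u\not\equiv-\infty$ is *extremal* if it is not the maximum of two harmonic functions both different from $u$. Throughout, function spaces carry the product topology, $\sup\emptyset=-\infty$, and "usc" means upper semicontinuous.

Following [1], fix $\pi:S\to\mathbb R$ with $\pi_i+A_{ij}\le\pi_j$ for all $i,j$. Let $\mathcal H$ be the set of harmonic $u$ with $\pi u:=\sup_i(\pi_i+u(i))<\infty$. Let $A^*_{ij}$ be the supremum of the weights of paths of length $\ge0$ from $i$ to $j$, and put $K_j=A^*_{\cdot j}-\pi_j$.

The *Martin space* $\mathcal M$ is the closure of $\{K_j:j\in S\}$. It is compact, and $w\le-\pi$ for all $w\in\mathcal M$. By [1, Theorem 8.3], the *minimal Martin space* $\mathcal M^m\subset\mathcal M$ is the set of extremal $w\in\mathcal H$ with $\pi w=0$.

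A function $\nu:\mathcal M^m\to\mathbb R_{\max}$ *represents* $u$ if
$$u=\sup_{w\in\mathcal M^m}(\nu(w)+w).$$
It is a *representing measure* if it is also usc. For $w\in\mathcal M$ put
$$\mu_u(w)=\inf_{W}\ \sup\{\pi_j+u(j):K_j\in W\},$$
where $W$ ranges over the neighbourhoods of $w$ in $\mathcal M$.

**Theorem (Akian–Gaubert–Walsh [1, Theorem 8.1]).** *For $u\in\mathcal H$, the restriction of $\mu_u$ to $\mathcal M^m$ represents $u$, and it is the greatest function that does so.*

The strongest general refinement I know of is the following.

**Theorem (Walsh [3, Theorem 1.1]).** *If $S$ is countable and $\pi=A^*_{b\cdot}$ for some $b\in S$, then every harmonic function has a least representing measure.*

Walsh deduces the same for $A=-d$ on a separable metric space. He remarks: "The countability assumption is perhaps not necessary. However, a proof of the result in the general case would require different techniques."

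A continuous-time version of the first theorem is proved in [2], assuming a finite Green kernel and a condition on paths. There are related representations for Hamilton–Jacobi equations [4, 5] and, more recently, for locally finite networks [6] and the KPZ fixed point [7, 8]. All of these concern max-plus linear equations.

### 1.2 All representing measures

For $u\in\mathcal H$, $u(i)>-\infty$ and $\varepsilon>0$, let
$$J(i,\varepsilon)=\{j\in S: A^*_{ij}+u(j)>u(i)-\varepsilon\}.$$
This is the set of states reachable from $i$ with loss less than $\varepsilon$. It contains $i$. Say that $i$ is *committed* to $W\subset\mathcal M$ if, for some $\varepsilon>0$, we have $K_j\in W$ for all $j\in J(i,\varepsilon)$. Define
$$\lambda_u(w)=\inf_{W}\ \sup\{\pi_i+u(i): i\text{ is committed to }W\},$$
where $W$ again ranges over the neighbourhoods of $w$. Then $\lambda_u$ and $\mu_u$ are usc on $\mathcal M$, and $\lambda_u\le\mu_u$.

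For $\nu:\mathcal M^m\to\mathbb R_{\max}$, let $\bar\nu(w)=\inf_W\sup_{W\cap\mathcal M^m}\nu$ be its usc hull on $\mathcal M$. Call $u$ *ccc* if every family of pairwise disjoint sets $J(i,\varepsilon)$ is countable.

**Theorem A.** *In (a)–(c), $S$ is arbitrary and $u\in\mathcal H$.*

**(a)** *A function $\nu:\mathcal M^m\to\mathbb R_{\max}$ represents $u$ if and only if*
$$\lambda_u\le\bar\nu\le\mu_u\quad\text{on }\mathcal M.$$

**(b)** *The pointwise infimum of the representing measures is $\lambda_u|_{\mathcal M^m}$, and any minimal representing measure equals it. In particular, the representing measure is unique if and only if $\lambda_u=\mu_u$ on $\mathcal M^m$.*

**(c)** *The function $\lambda_u|_{\mathcal M^m}$ is the least representing measure if $\mathcal M$ is metrisable. The same holds if $S$ is any subset of a CAT(0) space and $A=-d$.*

**(d)** *There is a connected undirected graph with $\aleph_1$ vertices, with $A=-1$ on edges and $-\infty$ elsewhere, carrying a real-valued $u\in\mathcal H$ with no minimal representing measure. Here $\pi=A^*_{b\cdot}$ for a vertex $b$.*

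**(e)** *For each infinite cardinal $\kappa$, Martin's axiom $\mathrm{MA}(\kappa)$ is equivalent to the following statement: whenever $|S|\le\kappa$, every ccc function in $\mathcal H$ has a least representing measure.*

Part (a) strengthens the main theorem of [1] under exactly the same hypotheses. Parts (b) and (c) contain both of Walsh's results, with a new formula for the least measure. Part (d) answers his question negatively, at the smallest possible cardinality. For $\kappa=\aleph_1$, the statement in (e) is independent of ZFC, if ZFC is consistent.

### 1.3 Removing linearity and integrability

Let $L=[-\infty,+\infty]^S$, and let $T:L\to L$ be **any** map preserving arbitrary suprema, including the empty one. Examples are max-plus kernels of any kind, discounted operators $\sup_j(A_{ij}+\gamma_{ij}f(j))$ with $\gamma_{ij}>0$, and bottleneck operators $\sup_j\min(A_{ij},f(j))$. In sums, $-\infty$ is absorbing.

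Call $f$ *harmonic* if $Tf=f$ and *superharmonic* if $Tf\le f$. Any supremum of harmonic functions is harmonic. Let $\mathcal E$ be the set of extremal harmonic functions.

For $p=(i,t)\in S\times\mathbb R$, let $\delta_p$ equal $t$ at $i$ and $-\infty$ elsewhere. Define the Green function $g_p$ and two relations by
$$g_p=\sup_{n\ge0}T^n\delta_p,\qquad p\ll f\iff t<f(i),\qquad p\prec q\iff p\ll Tg_q .$$
A *ray* is a sequence $p_1\prec p_2\prec\cdots$, and its *Busemann function* is $\sup_n g_{p_n}$. In the linear case $g_{(j,s)}=A^*_{\cdot j}+s$, and rays play the role of the almost-geodesics of [1].

For a harmonic $u\not\equiv-\infty$, put
$$P=\{p:p\ll u\},\qquad Q_u=\overline{\{g_p:p\in P\}},\qquad N_p=\{f\in Q_u:p\ll f\},$$
$$Z_u=\{z\in Q_u:\text{every neighbourhood of }z\text{ contains some }N_p\text{ with }p\in P\}.$$
For $D\subset S$, let $\rho_D(f,f')=\sup_{i\in D}|\arctan f(i)-\arctan f'(i)|$, with $\rho_\emptyset=0$. Call $D$ *tame* if $\rho_D(g_{p_n},g_{p_{n+1}})\to0$ along every ray in $P$. We shall see that finite sets are tame.

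**Theorem B.** *Let $T$ preserve suprema, and let $u\not\equiv-\infty$ be harmonic.*

**(a)** *Busemann functions belong to $\mathcal E$, and $u$ is the supremum of those below it. Every $h\in\mathcal E$ with $h\le u$ lies in $Q_u$.*

**(b)** *The set $Z_u$ is compact. A set $F\subset Q_u$ satisfies $\sup F=u$ if and only if $Z_u\subset\overline F$. Thus $Z_u$ is the least closed subset of $Q_u$ with supremum $u$.*

**(c)** *Among the relatively closed subsets of $\mathcal E$ with supremum $u$, there is a minimal one if and only if $Z_u\cap\mathcal E$ is dense in $Z_u$. It then equals $Z_u\cap\mathcal E$ and is contained in all the others.*

**(d)** *Let $D$ be a countable union of tame sets. Every point of some dense $G_\delta$ subset of $Z_u$ agrees on $D$ with a Busemann function below $u$. In particular, if restriction to $D$ is injective on $Q_u$, then $Z_u\cap\mathcal E$ is dense in $Z_u$.*

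So, for countable $S$, every fixed point of every such operator has a unique minimal closed representation by extremal fixed points.

Theorem B also covers continuous time, without the assumptions of [2]. Given a semigroup $(T^t)_{t>0}$ of supremum-preserving maps, put $T=\sup_{t\ge1}T^t$. If $Tu=u$, then $T^su=\sup_{t\ge1+s}T^tu\le u$, so $T^tu$ is nonincreasing in $t$. Hence $T^1u=Tu=u$, and therefore $T^tu=u$ for all $t$. The converse is clear.

**Sources of ideas.** Part B(a) adapts the almost-geodesic argument of [1]. It is close to classical facts on generation by irreducible elements [9, 10], and Lemma 2 parallels the description of indecomposable past sets in [11]. Parts B(b) and B(d) are modelled on the Shilov boundary and the Bishop–de Leeuw theorem [12]. Lemma 3 abstracts the successive maximisation in [3], and the proof of B(d) uses the standard Banach–Mazur construction [13]. The counterexample is built from the forcing that collapses $\omega_1$ [14].

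## 2. Proof of Theorem B

We have $p\ll\sup F$ exactly when $p\ll f$ for some $f\in F$, and every $f$ equals $\sup_{p\ll f}\delta_p$. The functions $g_p$ and $Tg_p$ are superharmonic. For every superharmonic $f$,
$$p\ll f\implies g_p\le f,\qquad\text{and}\qquad f=\sup_{p\ll f}g_p. \tag{1}$$

A function $f$ is superharmonic exactly when, for each $p$, either $p\not\ll f$ or $T\delta_p\le f$. These are closed conditions. So $Q_u$ is a compact Hausdorff space of superharmonic functions below $u$.

For $p=(i,t)\in P$, the set $N_p$ is open in $Q_u$. It is nonempty, since it contains $g_{(i,s)}$ for $t<s<u(i)$.

By (1),
$$p\prec q\implies g_p\le Tg_q\le g_q. \tag{2}$$
Hence $\prec$ is transitive. Also $g_{p_n}$ is nondecreasing along a ray, so finite sets are tame. For $p\prec q$ in $P$,
$$\overline{N_q}\subset\{f\in Q_u:f\ge g_q\}\subset N_p. \tag{3}$$

**Lemma 1.** *If $p_1,\dots,p_k\in P$ and $N_{p_1}\cap\dots\cap N_{p_k}\ne\emptyset$, then some $q\in P$ satisfies $p_l\prec q$ for all $l$. In particular, every $p\in P$ starts a ray in $P$.*

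*Proof.* The intersection is open, so it contains some $g_r$ with $r\in P$. Since $r\ll u=Tu=\sup_{q\in P}Tg_q$, we have $r\prec q$ for some $q\in P$. Then $p_l\ll g_r\le Tg_q$. ∎

Call a superharmonic $h\not\equiv-\infty$ *directed* if, for all $p,p'\ll h$, there is $q\ll h$ with $p\prec q$ and $p'\prec q$.

**Lemma 2.** *The directed functions are exactly the elements of $\mathcal E$, and B(a) holds.*

*Proof.* Let $h$ be directed. If $p\ll h$, then $p\ll Tg_q\le Th$ for some $q\ll h$. So $h$ is harmonic.

Suppose $h=\max(f,f')$ with $f,f'$ harmonic and different from $h$. Choose $p,p'\ll h$ with $p\not\ll f$ and $p'\not\ll f'$, and take $q$ as in the definition. We may assume $q\ll f$. Then $p\ll g_q\le f$, a contradiction. So $h\in\mathcal E$.

The family $(g_q)_{q\ll h}$ is upward directed with supremum $h$, so it converges to $h$. Thus $h\in Q_u$ if $h\le u$.

Now let $b$ be the Busemann function of a ray $(p_n)$. It is superharmonic, and $p_n\ll b$ for all $n$. If $p,p'\ll b$, then $p,p'\ll g_{p_n}\le Tg_{p_{n+1}}$ for large $n$. So $b$ is directed. If the ray lies in $P$, then $b\le u$. By Lemma 1, $u$ is the supremum of the Busemann functions below it.

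Finally, let $h\in\mathcal E$ and $p,p'\ll h$. Let $h_p$ be the supremum of the Busemann functions $b\le h$ with $p\not\ll b$, and define $h_{p'}$ similarly. Both are harmonic and differ from $h$, so $\max(h_p,h_{p'})\ne h$. By the previous paragraph applied to $h$, some Busemann function $b\le h$ therefore satisfies $p,p'\ll b$. Directedness of $b$ supplies the required $q$. ∎

**Lemma 3.** *Let $D$ be tame, $p\in P$ and $\varepsilon>0$. There is $q\in P$ with $p\prec q$ such that $N_q$ has $\rho_D$-diameter at most $2\varepsilon$.*

*Proof.* There is $q\succ p$ in $P$ such that $\rho_D(g_q,g_r)\le\varepsilon$ for all $r\succ q$ in $P$. Otherwise, starting from a successor of $p$, we could build a ray contradicting tameness.

Let $f\in N_q$ and $i\in D$. By (1), $f(i)\ge g_q(i)$. For any real $t<f(i)$, Lemma 1 gives $r\in P$ with $q\prec r$ and $(i,t)\prec r$. Then
$$\arctan t<\arctan g_r(i)\le\arctan g_q(i)+\varepsilon .$$
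Hence $\rho_D(f,g_q)\le\varepsilon$. ∎

**Lemma 4.** *The set $Z_u$ is compact and meets $N_p$ for every $p\in P$.*

*Proof.* Call an open subset of $Q_u$ *thin* if it contains no $N_r$ with $r\in P$. The complement of $Z_u$ is the union of the thin sets, so $Z_u$ is compact.

Suppose $Z_u\cap N_p=\emptyset$, and choose $q\succ p$ in $P$. By (3), the thin sets together with $Q_u\setminus\overline{N_q}$ form an open cover of $Q_u$.

The pseudometrics $\rho_D$ with $D$ finite define the uniform structure of this compact space. By the Lebesgue covering lemma, there are a finite $D$ and $\varepsilon>0$ such that every subset of $\rho_D$-diameter at most $2\varepsilon$ lies in a member of the cover.

Lemma 3 now gives $r\succ q$ in $P$ with $N_r$ contained in a member of the cover. That member is not thin. Nor is it $Q_u\setminus\overline{N_q}$, since $\emptyset\ne N_r\subset N_q$. This is a contradiction. ∎

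Lemmas 1 and 4, inclusion (3) and the definition of $Z_u$ give:

$(*)$ Every nonempty relatively open subset of $Z_u$ contains some $N_p\cap Z_u$ with $p\in P$. If $N_p\cap N_{p'}$ is nonempty, then it meets $Z_u$.

*Proof of B(b).* For $F\subset Q_u$, we have $\sup F=u$ exactly when $F$ meets every $N_p$ with $p\in P$. In that case $Z_u\subset\overline F$, by the definition of $Z_u$. Conversely, if $Z_u\subset\overline F$, then by Lemma 4 each open set $N_p$ meets $\overline F$, hence $F$. ∎

*Proof of B(c).* Let $F$ be relatively closed in $\mathcal E$, with supremum $u$. By (a) and (b), $F\subset Q_u$ and $F=\overline F\cap\mathcal E\supset Z_u\cap\mathcal E$.

If $h\in F\setminus Z_u$, choose an open set $U\ni h$ in $L$ with $\overline U\cap Z_u=\emptyset$. Then $F\setminus U$ is relatively closed and, by (b), still has supremum $u$. So a minimal $F$ equals $Z_u\cap\mathcal E$. By (b), this set has supremum $u$ exactly when it is dense in $Z_u$. ∎

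*Proof of B(d).* Finite unions of tame sets are tame, so write $D=\bigcup_nD_n$ with $D_n$ tame and increasing. We define sets $B_n\subset C_n\subset P$ inductively.

Let $C_n$ consist of those $q\in P$ such that $N_q$ has $\rho_{D_n}$-diameter at most $1/n$ and, if $n>1$, $p\prec q$ for some $p\in B_{n-1}$. Choose $B_n\subset C_n$ maximal such that the sets $N_q$, $q\in B_n$, are pairwise disjoint. Put $G_n=\bigcup_{q\in B_n}N_q$.

We claim that $G_n$ meets every $N_r$ with $r\in P$. There is $q\in C_n$ with $r\prec q$. For $n=1$ this is Lemma 3. For $n>1$, the set $N_r$ meets some $N_p$ with $p\in B_{n-1}$ by induction, and Lemmas 1 and 3 apply. By maximality $N_q$ meets $G_n$, and $N_q\subset N_r$. This proves the claim.

By $(*)$, each $G_n\cap Z_u$ is dense and open in $Z_u$. By Baire's theorem, their intersection is a dense $G_\delta$.

For $z$ in this intersection, let $p_n$ be the unique element of $B_n$ with $z\in N_{p_n}$. Disjointness and (3) force $p_n\prec p_{n+1}$. The Busemann function $b$ of this ray lies in every $N_{p_n}$. Therefore $\rho_{D_n}(b,z)\le1/n$ for all $n$, and $b=z$ on $D$. ∎

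## 3. Proof of Theorem A(a)–(c)

The case $u\equiv-\infty$ is trivial, and we exclude it.

### 3.1 Translation to the setting of Theorem B

Adjoin a state $o$, with $A_{oj}=\pi_j$ for $j\in S$ and $A_{io}=-\infty$ for all $i\in S\cup\{o\}$. Extend each $v\in\mathcal H$ by $v(o)=\pi v$. This identifies $\mathcal H$ with the harmonic functions on $S\cup\{o\}$ that omit the value $+\infty$, and it preserves maxima. We apply Section 2 to the enlarged kernel and the extended $u$.

For $c\in\mathbb R$, write $[w,c]$ for the function equal to $w+c$ on $S$ and to $c$ at $o$. Every element of $\mathcal E$ below $u$ has the form $[w,c]$ with $w\in\mathcal M^m$. Since $\sup_i(\pi_i+A^*_{ij})=\pi_j$,
$$g_{(j,s)}=[K_j,\pi_j+s]\quad(j\in S),\qquad g_{(o,s)}=\delta_{(o,s)} .$$
As $Tg_{(o,s)}\equiv-\infty$, every $\prec$-successor lies in $S\times\mathbb R$. For $p=(i,u(i)-\varepsilon)$ with $i\in S$, and for $j\in S$,
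$$j\in J(i,\varepsilon)\implies g_{(j,s)}\in N_p\ \text{ for all }s<u(j)\text{ close enough to }u(j). \tag{4}$$

Let $Q'$ be the open set of $f\in Q_u$ with $f|_S\not\equiv-\infty$. For such $f$, the value $f(o)$ is finite, because $\pi_i+f(i)\le f(o)\le u(o)$ for all $i\in S$. Also $f$ is a limit of functions $g_{(j,s)}$ with $j\in S$. So $f=[w,c]$ for a unique $(w,c)\in\mathcal M\times\mathbb R$, which depends continuously on $f\in Q'$.

**Lemma 5.** *If $[w,c]\in Z_u\cap Q'$, then $c\le\lambda_u(w)$. Consequently, if $Z_u\cap\mathcal E$ is dense in $Z_u$, then $\lambda_u|_{\mathcal M^m}$ represents $u$.*

*Proof.* Let $W$ be a neighbourhood of $w$, and let $\eta>0$. The set
$$\{[w',c']\in Q':w'\in W,\ c'>c-\eta\}$$
is a neighbourhood of $[w,c]$, so it contains some $N_p$ with $p\in P$. Replacing $p$ by a successor, we may assume $p=(i,u(i)-\varepsilon)$ with $i\in S$.

By (4), every $j\in J(i,\varepsilon)$ satisfies $K_j\in W$ and $\pi_j+u(j)>c-\eta$. So $i$ is committed to $W$, and $\pi_i+u(i)>c-\eta$. This proves the first assertion.

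Under the density hypothesis, B(b) shows that $u$ is a supremum of functions $[w,c]$ with $w\in\mathcal M^m$ and $c\le\lambda_u(w)$. Since $\lambda_u\le\mu_u$, the second assertion follows. ∎

### 3.2 Part (a)

Suppose $\nu$ represents $u$. By [1], $\nu\le\mu_u$, and so $\bar\nu\le\mu_u$.

Let $W$ be a closed neighbourhood of $w\in\mathcal M$, and let $i$ be committed to $W$, with parameter $\varepsilon$. For $0<\eta<\varepsilon$, choose $\xi\in\mathcal M^m$ with
$$\nu(\xi)+\xi(i)>u(i)-\eta .$$
Take a net of states $j$ with $K_j\to\xi$ and $\pi_j+u(j)\to\mu_u(\xi)$. Then
$$A^*_{ij}+u(j)=K_j(i)+\pi_j+u(j)\longrightarrow\xi(i)+\mu_u(\xi)>u(i)-\varepsilon .$$
So eventually $j\in J(i,\varepsilon)$ and $K_j\in W$. Hence $\xi\in W$.

Since $\xi(i)\le-\pi_i$, we also have $\nu(\xi)>\pi_i+u(i)-\eta$. As $i$ and $\eta$ were arbitrary, $\sup_{W\cap\mathcal M^m}\nu\ge\lambda_u(w)$. Closed neighbourhoods form a base at $w$, so $\bar\nu(w)\ge\lambda_u(w)$.

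Conversely, suppose $\lambda_u\le\bar\nu\le\mu_u$, and put $v=\sup_{w\in\mathcal M^m}(\nu(w)+w)$. Then $v\le u$ on $S$. Passing to limits gives $v\ge\bar\nu(w)+w$ for every $w\in\mathcal M$.

Let $i\in S$ with $u(i)>-\infty$. By B(b) and compactness, some $z\in Z_u$ satisfies $z(i)=u(i)$. Write $z=[w,c]\in Q'$. Lemma 5 gives
$$v(i)\ge\lambda_u(w)+w(i)\ge c+w(i)=u(i).$$
So $v=u$ on $S$. ∎

### 3.3 Part (b)

Let $\nu$ be a representing measure; one exists by [1]. On $\mathcal M^m$ we have $\nu=\bar\nu\ge\lambda_u$.

Let $\xi\in\mathcal M^m$, and let $a>\lambda_u(\xi)$ be real. Choose an open set $W\ni\xi$ in $\mathcal M$ with $\lambda_u<a$ on $\overline W$. Let $\nu'$ equal $\min(\nu,a)$ on $W\cap\mathcal M^m$ and $\nu$ elsewhere. It is usc because $W$ is open.

Its hull is at most $\bar\nu$, is at least $\min(\bar\nu,a)$, and equals $\bar\nu$ off $\overline W$. By (a), $\nu'$ represents $u$. Since $\nu'\le\nu$ and $\nu'(\xi)\le a$, all the assertions follow. ∎

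### 3.4 Part (c)

By (b), Lemma 5 and B(d), it suffices to find a countable union of tame sets whose coordinates separate the points of $Q_u$.

**Metrisable case.** Countably many coordinates separate the points of the compact metrisable space $\mathcal M\cup\{-\infty\}$. Each $f\in Q_u$ is either identically $-\infty$ or of the form $[w,c]$ with $w$ in that space. So these coordinates, together with $o$, suffice.

**CAT(0) case.** We use the standard comparison inequalities [15]. Fix $a\in S$ and $R>0$. It is enough to show that $D=\{x\in S:d(a,x)\le R\}$ is tame.

After discarding its first term, a ray in $P$ has the form $p_n=(x_n,t_n)$ with $x_n\in S$. Moreover
$$g_{p_n}=t_n-d(\cdot,x_n)\ \text{ on }S,\qquad d(x_n,x_{n+1})<t_{n+1}-t_n .$$
If $(t_n)$ is bounded, then $|g_{p_{n+1}}-g_{p_n}|\le2(t_{n+1}-t_n)\to0$ on $S$.

Otherwise put $r_n=d(a,x_n)$. The sequence $t_n-r_n$ is nondecreasing and bounded above by $u(a)$. So $r_n\to\infty$, and the increments $\varepsilon_n$ of $t_n-r_n$ tend to $0$.

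We have $d(x_n,x_{n+1})\le r_{n+1}-r_n+\varepsilon_n$. The comparison angle $\theta_n$ at $a$ between $x_n$ and $x_{n+1}$ therefore satisfies
$$2r_nr_{n+1}(1-\cos\theta_n)\le2\varepsilon_nr_{n+1}+\varepsilon_n^2 .$$
Hence $\theta_n\to0$.

Fix $\ell>R$. For large $n$, let $y_n$ be the point of the ambient geodesic $[a,x_n]$ at distance $\ell$ from $a$. By comparison, $d(y_n,y_{n+1})\le\ell\theta_n\to0$.

For $x\in D$, put $h_n(x)=d(x,x_n)-r_n\in[-R,R]$ and $\tau=\ell/r_n$. The CAT(0) inequality gives
$$d(x,y_n)^2\le(1-\tau)R^2+\tau(r_n+h_n(x))^2-\tau(1-\tau)r_n^2\le(\ell+h_n(x))^2+R^2 .$$
Together with the triangle inequality, this yields
$$0\le d(x,y_n)-\ell-h_n(x)\le\frac{R^2}{2(\ell-R)} .$$
Since $g_{p_n}=(t_n-r_n)-h_n$ on $D$, we obtain
$$\limsup_n\ \sup_D|g_{p_{n+1}}-g_{p_n}|\le\frac{R^2}{2(\ell-R)} .$$
Letting $\ell\to\infty$ shows that $D$ is tame. ∎

## 4. The counterexample and Martin's axiom

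We use two observations.

**(O1)** *If $\lambda_u(w)>-\infty$ and $Y\subset S$ meets every $J(i,\varepsilon)$, then $w\in\overline{\{K_j:j\in Y\}}$.* Indeed, every neighbourhood of $w$ has a state committed to it.

**(O2)** *If $w\in\mathcal M^m$ is finite at $i$ and $i'$, then some $j\in S$ satisfies*
$$A^*_{ij}+w(j)>w(i)-1\qquad\text{and}\qquad A^*_{i'j}+w(j)>w(i')-1 .$$
This is directedness of $w$ (Lemma 2), applied to $(i,w(i)-1)$ and $(i',w(i')-1)$.

### 4.1 Proof of Theorem A(d)

The vertices are the finite words $\sigma$ over the alphabet $\omega_1$, together with new points $(\alpha,n)$ for $\alpha<\omega_1$ and integers $n\ge0$. For every $\alpha$, every $n$ and every word $\sigma$ of length $n$, join

- $\sigma$ to $\sigma\alpha$;
- $(\alpha,n)$ to $(\alpha,n+1)$;
- $(\alpha,n)$ to $\sigma\alpha$.

The graph is connected and has $\aleph_1$ vertices. We have $A^*=-d$, where $d$ is the graph metric. Take $\pi=-d(\emptyset,\cdot)$, where $\emptyset$ is the empty word.

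Put $u(\sigma)=|\sigma|$ and $u(\alpha,n)=n$. Along each edge $u$ changes by exactly $1$, and every vertex has a higher neighbour. So $u$ is harmonic, and $\pi u=0$.

Say that $j$ is *above* $i$ if there is a path from $i$ to $j$, possibly of length $0$, along which $u$ increases. Equivalently, $d(i,j)=u(j)-u(i)$. The vertices above a word are its extensions. A word is above $(\alpha,0)$ exactly when it contains the letter $\alpha$.

Let $Y_\alpha$ be the set of words containing $\alpha$. Each $J(i,\varepsilon)$ contains all vertices above $i$, so it meets $Y_\alpha$. For $\sigma\in Y_\alpha$, we have $K_\sigma=|\sigma|-d(\cdot,\sigma)\le u$, with equality at $\emptyset$ and at $(\alpha,0)$.

Suppose that $w\in\mathcal M^m$ and $\lambda_u(w)>-\infty$. By (O1), $w\le u$, and the set
$$C=\{i:w(i)=u(i)\}$$
contains $\emptyset$ and every $(\alpha,0)$. Also $w$ is integer-valued, since the $K_j$ are and $|K_j|\le d(\emptyset,\cdot)$.

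For $i,i'\in C$, take $j$ from (O2). Integrality gives
$$w(j)\ge u(i)+d(i,j)\ge u(j)\ge w(j),$$
and likewise for $i'$. So $j\in C$, and $j$ is above both $i$ and $i'$.

The words in $C$ are therefore linearly ordered by extension, and together they use only countably many letters. On the other hand, taking $i=\emptyset$ and $i'=(\alpha,0)$ shows that every $\alpha<\omega_1$ occurs in a word in $C$. This is a contradiction.

Thus $\lambda_u\equiv-\infty$ on $\mathcal M^m$. By A(b), $u$ has no minimal representing measure. ∎

The same proof applies to the kernel $A=-d$, so Walsh's metric theorem also fails without separability. The example further shows that the inequality in A(a) must be imposed on all of $\mathcal M$, and not just on $\mathcal M^m$.

### 4.2 Proof of Theorem A(e)

We order posets so that stronger conditions are larger. A filter is then a nonempty, downward closed, upward directed set. By [14, Chapter II, §3], $\mathrm{MA}(\kappa)$ is equivalent to each of the following statements.

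- In a ccc compact Hausdorff space, any intersection of at most $\kappa$ dense open sets is dense.
- In a nonempty ccc poset of size at most $\kappa$, any $\kappa$ cofinal sets are all met by one filter.

**Assume $\mathrm{MA}(\kappa)$.** Let $|S|\le\kappa$, and let $u\not\equiv-\infty$ be ccc. We use the notation of Section 3.1.

The space $Z_u$ is ccc. Indeed, given pairwise disjoint nonempty open subsets of $Z_u$, choose in each a set $N_p\cap Z_u$ with $p=(i,u(i)-\varepsilon)$ and $i\in S$. By $(*)$ these $N_p$ are pairwise disjoint. By (4), so are the corresponding sets $J(i,\varepsilon)$. The family is therefore countable.

For $p,p'\in P$ with rational second coordinates, let $G_{p,p'}$ be the union of the sets $N_q$, $q\in P$, such that either $p,p'\prec q$ or $N_q\cap N_p\cap N_{p'}=\emptyset$. By Lemma 1, every $N_r$ with $r\in P$ contains such an $N_q$. So $G_{p,p'}\cap Z_u$ is dense and open in $Z_u$.

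There are at most $\kappa$ of these sets, so their intersection is dense. Let $z$ belong to it. Then $z\not\equiv-\infty$. If $p,p'\ll z$ have rational second coordinates, the definition of $G_{p,p'}$ gives $q\ll z$ with $p,p'\prec q$. Arbitrary $p,p'\ll z$ are handled by slightly raising their second coordinates.

Thus $z$ is directed, and $z\in\mathcal E$ by Lemma 2. Lemma 5 and A(b) now give a least representing measure.

**Conversely,** let $\mathbb P$ be a nonempty ccc poset of size at most $\kappa$, with cofinal subsets $Y_\alpha$ for $\alpha<\kappa$. We may assume these are upward closed, since a filter meeting the upward closure of a set meets the set.

Let $S=\mathbb P\sqcup\kappa$. Extend the order by placing the new point $\alpha$ strictly below exactly the elements of $Y_\alpha$. Put $A_{ij}=0$ if $i\le j$ and $A_{ij}=-\infty$ otherwise. Take $\pi=0$ and $u=0$.

Then $u\in\mathcal H$ and $J(i,\varepsilon)=\{j:j\ge i\}$. Each such set contains a nonempty upward closed subset of $\mathbb P$. So $u$ is ccc, and each $Y_\alpha$ meets every $J(i,\varepsilon)$.

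If $u$ has a least representing measure, then by A(b) some $w\in\mathcal M^m$ has $\lambda_u(w)>-\infty$. Like every element of $\mathcal M$, this $w$ takes values in $\{0,-\infty\}$, and $C=\{w=0\}$ is downward closed. By (O2), $C$ is upward directed. By (O1), it contains every $\alpha<\kappa$.

A common upper bound of $\alpha$ and another new point lies in $Y_\alpha$. Hence $C\cap\mathbb P$ is a filter meeting every $Y_\alpha$. ∎

## 5. Two limits to further generalisation

**Preserving finite maxima is not enough.** On $S=[0,1]$, let
$$Tf(x)=\limsup_{y\to x,\ y\ne x}f(y).$$
This operator commutes with finite maxima and with adding constants, and it fixes $0$. However, it has no extremal fixed point.

Indeed, a fixed point $f\not\equiv-\infty$ exceeds $-\infty$ at two points $a<b$. Choose $c\in(a,b)$. Let $f_-$ and $f_+$ be the restrictions of $f$ to $[0,c)$ and $(c,1]$, extended by $-\infty$. Changing a function at one point does not change its image under $T$, and $Tf_\pm$ agrees with $f_\pm$ off $c$. So $Tf_-$ and $Tf_+$ are fixed points with maximum $f$, and both differ from $f$.

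**Stochastic control has no pathwise Martin boundary in general.** Take as states the pairs $(\sigma,e)$, where $\sigma$ is a finite binary word and $e\in\{0,1\}$. Running rewards are zero. The controller may append a bit of her choice and keep $e$, or append a fair random bit and flip $e$. Write $X_n$ for the state at time $n$.

**Proposition 6.** *There is no map $\iota$ from these states to a Hausdorff space with both of the following properties.*

1. *From every state and under every policy, $\iota(X_n)$ converges almost surely.*
2. *Every bounded solution of the Bellman equation is the optimal expected value of some reward $\varphi(\lim\iota(X_n))$.*

*Proof.* For an infinite binary word $\theta$, let $\theta_n$ be its prefix of length $n$. By property 1, the limits $\xi(\theta,e)=\lim_n\iota(\theta_n,e)$ exist. Every convergent trajectory has one of these points as its limit. Applying property 1 to the policy that always flips, we find $\theta$ with $\xi(\theta,0)=\xi(\theta,1)$.

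Put $u(\sigma,e)=1+e$ if $\sigma$ is a prefix of $\theta$, and $u(\sigma,e)=0$ otherwise. This solves the Bellman equation: at a prefix, following $\theta$ gives $1+e$, whereas flipping gives $(2-e)/2\le1$.

Suppose $\varphi$ represents $u$ as in property 2. Deterministic policies give $\varphi(\xi(\zeta,e))\le u(\zeta_n,e)$ for all $\zeta$, $e$ and $n$. Thus $\varphi(\xi(\zeta,e))\le0$ for $\zeta\ne\theta$, and
$$\varphi(\xi(\theta,1))=\varphi(\xi(\theta,0))\le1 .$$
The optimal value is therefore at most $1$ at every state. But $u(\emptyset,1)=2$. ∎
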